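\documentclass[12pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\partial_x}
\newcommand{\Id}{{\rm Id}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\tPi}{\tilde\Pi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Conditional stability of viscous shocks\\ without Green function bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zumbrun proved that a Lax shock of a semilinear parabolic system of
conservation laws with $p$ unstable eigenvalues is orbitally stable, with
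sharp decay rates, on a center stable manifold of codimension $p$. His proof
rests on pointwise bounds for the Green function of the linearized equations.
We give a short proof of the full theorem that needs neither these bounds nor
the Evans function. In flux variables, a matrix-valued exponential weight opens
a spectral gap. Duhamel's formula turns the gap into an unweighted $L^1$ bound
for complex times, and Cauchy's inequality then gives the decay rates. For
$p=0$ this proves nonlinear stability of spectrally stable Lax shocks of
arbitrary amplitude.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we return to the conditional stability theorem of Zumbrun
\cite{Z1}, which describes the flow near a linearly unstable viscous shock.
The difficulty in that theorem is linear. The essential spectrum reaches the
origin, where the translational eigenvalue also lies, and one must nevertheless
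obtain heat-like decay. In \cite{Z1} this decay is taken from the pointwise
semigroup theory of \cite{ZH,MaZ,TZ2}. Here we derive it directly from textbook
facts on sectorial operators.

Let $\bar u(x)$ be a nonconstant standing wave, with limits $u_\pm$ at
$\pm\infty$, of the system
\begin{equation}\label{cons}
u_t+f(u)_x=u_{xx},\qquad u\in\R^n,\quad x\in\R.
\end{equation}
The hypotheses are those of \cite{Z1}, beginning with:

\medbreak
(H0) $f\in C^{k+2}$, $k\ge2$.

(H1) The eigenvalues $a_j^\pm$ of $A_\pm:=df(u_\pm)$ are real, simple and
nonzero.
\medbreak

\noindent The linearization about $\bar u$ is
\[
Lv:=v_{xx}-(Av)_x,\qquad A(x):=df(\bar u(x)).
\]
We write $\Pi_u$ for its eigenprojection associated with $\Re\lambda>0$, set
$\Pi_{cs}:=\Id-\Pi_u$, and denote the ranges by $\Sigma_u$ and $\Sigma_{cs}$.
Let $\cU_r\subset\bar u+H^2$ be the set of functions at $H^2$ distance less
than $r$ from some translate of $\bar u$.

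\begin{theorem}[\cite{Z1}]\label{t:cs}
Assume (H0)--(H1). Then $p:=\dim\Sigma_u$ is finite, and there are $r>0$ and a
translation-invariant $C^k$ submanifold $\cM_{cs}$ of $\bar u+H^2$, of
codimension $p$, such that:

(i) $\cM_{cs}$ contains $\bar u$ and is tangent there to $\Sigma_{cs}$;

(ii) a solution starting on $\cM_{cs}$ stays on it as long as it stays in
$\cU_r$;

(iii) a solution that stays in $\cU_r$ for all $t\ge0$ lies on $\cM_{cs}$.
\end{theorem}

Call the modes with $a_j^->0$ or $a_j^+<0$ {\it incoming}, and the others
{\it outgoing}. The main theorem requires in addition the Lax condition and
three nondegeneracy conditions.

\medbreak
(H2) There are exactly $n+1$ incoming modes.

(D1) $L$ has no eigenvalue in $i\R\setminus\{0\}$.

(D2) For the profile equation $u'=f(u)-f(u_-)$, the unstable manifold of $u_-$
and the stable manifold of $u_+$ meet transversally along $\bar u$.

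(D3) The $n-1$ outgoing eigenvectors of $A_\pm$ and the jump $u_+-u_-$ are
linearly independent.

\begin{theorem}[\cite{Z1}]\label{t:main}
Assume (H0)--(H2) and (D1)--(D3), and let $\cM_{cs}$ be any manifold as in
Theorem \ref{t:cs}. If $u_0\in\cM_{cs}$ and $E_0:=|u_0-\bar u|_{L^1\cap H^2}$
is sufficiently small, then the solution of \eqref{cons} with data $u_0$ is
global, and there is a $C^1$ function $\alpha$ such that, for $t\ge0$ and
$1\le q\le\infty$,
\begin{equation}\label{bounds}
\begin{aligned}
|u(\cdot,t)-\bar u(\cdot-\alpha(t))|_{L^q}
 &\le C(1+t)^{-\frac12(1-\frac1q)}E_0,\\
|u(\cdot,t)-\bar u(\cdot-\alpha(t))|_{H^4}
 &\le C(1+t)^{-\frac14}|u_0-\bar u|_{L^1\cap H^4},\\
|\dot\alpha(t)|&\le C(1+t)^{-\frac12}E_0,\\
|\alpha(t)|&\le CE_0,
\end{aligned}
\end{equation}
the second line whenever $u_0-\bar u\in H^4$. A solution starting in
$\cU_r\setminus\cM_{cs}$ leaves $\cU_r$ in finite time.
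\end{theorem}

This contains \cite[Theorem 1.2]{Z1}, which is stated for perturbations small
in $L^1\cap H^4$.

\subsection{Discussion and open problems}

Factor $L=\dx D$, where $D:=\dx-A$. If $v_t=Lv$, then the flux $w=Dv$ solves
$w_t=Mw$, where $M:=D\dx$. Leaving aside the unstable modes, the linear
argument has three steps.

\begin{enumerate}
\item With a weight that grows on incoming components and decays on outgoing
ones, $M$ has a spectral gap. Conditions (D2)--(D3) exclude a zero eigenvalue.
\item Comparison with the constant-coefficient flows at $\pm\infty$ produces
only localized errors, and the gap controls these. This gives
$|e^{zM}|_{L^1\to L^1}\le Ce^{C(\Im z)^2/\Re z}$ in a sector.
\item Hence $e^{zM}$ is bounded on a disc of radius comparable to $\sqrt t$
about $t$, and so $|Me^{tM}|_{L^1\to L^1}\le Ct^{-1/2}$. Since $Dv$ determines
$v$ modulo $\bar u'$, all the required bounds on $e^{tL}$ follow.
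\end{enumerate}

\noindent After this, the nonlinear iteration is the one used near a constant
state.

The closest earlier proofs are those of \cite{Z1} and its extensions
\cite{Z2,Z3}. The simplest account of the nonlinear iteration that we know is
\cite{Z4}. For systems, all of these rely on pointwise Green function bounds,
which are obtained by continuing the resolvent kernel into the essential
spectrum, expanding it in scattering modes, and estimating each mode on a
saddle-point contour. Sections \ref{s:gap}, \ref{s:complex} and \ref{s:lin}
replace that analysis. The phase defined by an integral equation in \cite{Z1}
also disappears: one orthogonality condition serves for both theorems. Other
approaches that avoid Green functions concern zero-mass perturbations \cite{KK}
or weak shocks \cite{G1,KMV}.

The ingredients have well-known sources. Integrated and flux variables are due
to Goodman \cite{G1,G2}; see \cite{BHLZ} for their use in removing the
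translational zero of the Evans function. Exponential weights go back to
Sattinger \cite{Sat}, and weights adapted to the direction of transport appear
in \cite{G1,PW,SS}. Our weighted space plays the role of the continuation of
the Evans function in \cite{GZ}. Passing from time-integrated local decay to a
global bound is the idea of Kato smoothing \cite{K}. The link between
complex-time bounds and $t^{-1/2}$ time regularity is known for power-bounded
operators \cite{D}. The orthogonality condition is Goodman's least-squares fit,
shown in \cite{Z4} to be usable for stability. From \cite{TZ1,Z1} we take the
construction of $\cM_{cs}$ modulo translations, and from \cite{Z1} the control
of the unstable component by quadratic tangency. What we believe to be new is
the proof of the linear estimates by steps 1--3.

The method gives no pointwise information. It also does not cover
undercompressive shocks, which have too many outgoing modes for step 1. It
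would be interesting to adapt it to partially parabolic systems, whose
semigroups are not analytic.

\medskip
{\bf Plan of the paper.} Section \ref{s:spec} establishes the weighted spectral
gap. Section \ref{s:cs} proves Theorem \ref{t:cs}, and Section \ref{s:cond}
proves the linear estimates and Theorem \ref{t:main}. Routine short-time bounds
are proved in the appendix. Apart from basic semigroup theory, we quote only
(S1)--(S2) below and, for Theorem \ref{t:cs}, the classical pseudo-stable
manifold theorem.

\section{Spectral preliminaries}\label{s:spec}

Hypotheses (H0)--(H1) are in force throughout. We write $\phi:=\bar u'$, so
that $D\phi=0$, and let
\[
Ph:=h-\phi\,\langle\phi,h\rangle/|\phi|_{L^2}^2
\]
be the $L^2$-orthogonal projection onto $\phi^\perp$. Fix a smooth partition of
unity $\chi_++\chi_-=1$ with $\chi_\pm=1$ for $\pm x\ge1$.

\subsection{Standard facts}

Since $u_\pm$ are hyperbolic rest points of the profile equation, $\phi$ and
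its first $k+2$ derivatives decay exponentially. Choose $\kappa$ with
\[
0<\kappa<\min|a_j^\pm|,\qquad
|A(x)-A_\pm|\le Ce^{-3\kappa|x|}\quad\text{for }\pm x\ge0.
\]
Any smaller positive $\kappa$ serves equally well.

\medbreak
(S1) (\cite{Co}.) A solution of $y'=Ay$ that is $O(e^{\kappa|x|})$ on $\R$
decays at both ends, and is tangent to both the unstable manifold of $u_-$ and
the stable manifold of $u_+$. Under (H2) and (D2) the two tangent spaces meet
in a line, so $y$ is a multiple of $\phi$.

\medbreak
(S2) (\cite[Chapter 1 and Appendix to Chapter 5]{He}, \cite{Co}.) Let
$B=\dx^2+b(x)\dx+c(x)$ have $C^1$ matrix coefficients with limits at
$\pm\infty$. On $L^q$, $q=1,2$, with domain $W^{2,q}$, the operator $B$ is
sectorial, and $|e^{tB}|_{L^q\to W^{1,q}}\le Ct^{-1/2}$ for $0<t\le2$. Remove
from $\mathbb C$ the spectra of the two limiting constant-coefficient
operators, and let $\Omega$ be the component containing large positive numbers.
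The resolvent of $B$ is meromorphic in $\Omega$. Its poles are eigenvalues of
finite multiplicity, independent of $q$, whose left and right generalized
eigenfunctions decay exponentially. The semigroups and eigenprojections for
$q=1,2$ agree on $L^1\cap L^2$.

\subsection{Flux variables}

Recall that $L=\dx D$ and $M=D\dx=\dx^2-A\dx$. Both have the limiting operators
$M_\pm:=\dx^2-A_\pm\dx$, with spectra $\{-\xi^2-ia_j^\pm\xi:\xi\in\R\}$. For
both, therefore, $\Omega$ contains the connected set
\[
\Lambda:=\{\Re\lambda\ge0\}\setminus\{0\}.
\]
The identities $DL=MD$ and $L\dx=\dx M$ show that $L$ and $M$ have the same
nonzero eigenvalues, and that on $W^{1,1}$
\begin{equation}\label{resint}
D(\lambda-L)^{-1}=(\lambda-M)^{-1}D,\qquad
(\lambda-L)^{-1}\dx=\dx(\lambda-M)^{-1}.
\end{equation}
We denote by $\tPi_u$ the eigenprojection of $M$ associated with
$\Re\lambda>0$, and set $\tPi_{cs}:=\Id-\tPi_u$.

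\subsection{A weighted spectral gap}\label{s:gap}

With $\eta:=\kappa/\max|a_j^\pm|\in(0,1)$, define
\[
W(x):=\exp\big(-\eta x(\chi_+A_++\chi_-A_-)\big),\qquad |w|_X:=|Ww|_{L^1},
\]
and let $X:=W^{-1}L^1$. At either end, $W$ grows exponentially on incoming
eigenvectors and decays on outgoing ones. The matrices $W^{\pm1}$ and their
derivatives are $O(e^{\kappa|x|})$.

\begin{lemma}\label{l:gap}
(i) $M$ is sectorial on $X$, and for some $\gamma_0>0$ its spectrum in
$\Re\lambda\ge-\gamma_0$ consists of finitely many eigenvalues of finite
multiplicity.

(ii) $M$ has the same eigenvalues in $\Lambda$ on $X$ as on $L^1$, and the two
versions of $e^{zM}$ and of $\tPi_u$ agree on $X\cap L^1$. In particular,
$p<\infty$.

(iii) Under (H2) and (D1)--(D3), $M$ has no imaginary spectrum on $X$.
\end{lemma}

\begin{proof}
(i) For $\pm x\ge1$ we have $W=e^{-\eta xA_\pm}$, so
\[
WMW^{-1}=(\dx+\eta A_\pm)^2-WAW^{-1}(\dx+\eta A_\pm),
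\]
and $WAW^{-1}=A_\pm+O(e^{-\kappa|x|})$. The limiting symbols have eigenvalues
$(i\xi+\eta a)^2-a(i\xi+\eta a)$, $a=a_j^\pm$, with real part
$-\xi^2-\eta(1-\eta)a^2$. Now apply (S2).

(ii) Both $X$ and $L^1$ embed in $Z:=\cosh(\kappa x)L^1$. By (S2) and
conjugation, $\lambda-M$ is injective on $Z$ for large $\lambda>0$. Hence, for
$g\in X\cap L^1$, the two versions of $(\lambda-M)^{-1}g$ agree for large
$\lambda$. They are meromorphic $Z$-valued functions near $\Lambda$, so they
agree there too. As $X\cap L^1$ is dense in both spaces, the two resolvents
have the same poles in $\Lambda$. The semigroups and projections are contour
integrals of the resolvents.

(iii) By (ii) and (D1), only $\lambda=0$ remains. Let $Mw=0$ with
$Ww\in W^{2,1}$. Then $Dw_x=0$ and $w_x=O(e^{\kappa|x|})$, so $w_x=c\phi$ by
(S1). Thus $w$ has limits $w_\pm$, and
\[
w_+-w_-=c\,(u_+-u_-).
\]
Since $Ww$ is bounded, $w_\pm$ have no incoming components. By (D3), $c=0$ and
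$w_\pm=0$, so $w=0$.
\end{proof}

Set $T(z):=e^{zM}\tPi_{cs}$. Contour integration of \eqref{resint} gives, on
$W^{1,1}$,
\begin{equation}\label{int}
De^{tL}\Pi_{cs}=T(t)D,\qquad e^{tL}\Pi_{cs}\dx=\dx T(t).
\end{equation}

\section{Center Stable Manifold}\label{s:cs}

\subsection{Reduced equations}

For $u=\bar u+h$, the condition $u(\cdot+\alpha)-\bar u\perp\phi$ reads
\[
\langle\phi,\bar u(\cdot+\alpha)-\bar u\rangle
+\langle\phi(\cdot-\alpha),h\rangle=0.
\]
The left side is $C^k$ in $(\alpha,h)\in\R\times L^2$, with $\alpha$-derivative
$|\phi|_{L^2}^2$ at the origin. So for small $h$ there is a unique small root
$\alpha[u]$, of class $C^k$ in $h$. Put $v[u]:=u(\cdot+\alpha[u])-\bar u$. By
H\"older's inequality, for $1\le q\le\infty$ and $0\le m\le4$,
\begin{equation}\label{mod}
|\alpha[\bar u+h]|\le C|h|_{L^q},\qquad
|v[\bar u+h]|_{W^{m,q}}\le C|h|_{W^{m,q}}.
\end{equation}
Translates of $\bar u$ that are close in $H^2$ have close shifts. The rule
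$\alpha[u(\cdot-b)]=\alpha[u]+b$ therefore extends these definitions
consistently to $\cU_r$ for small $r$, and $v[u]$ is unchanged when $u$ is
translated.

Along a solution in $\cU_r$, the functions $\alpha(t):=\alpha[u(t)]$ and
$v(t):=v[u(t)]$ satisfy
\[
v_t=Lv+(N(v)+\dot\alpha v)_x+\dot\alpha\phi,\qquad
N(v):=f(\bar u)+Av-f(\bar u+v).
\]
Pairing with $\phi$ gives
\begin{equation}\label{beta}
\dot\alpha=\beta(v):=
\frac{\langle\phi',N(v)\rangle-\langle L^*\phi,v\rangle}
{|\phi|_{L^2}^2-\langle\phi',v\rangle},
\qquad |\beta(v)|\le C|v|_{L^\infty}.
\end{equation}
With $Q(v):=N(v)+\beta(v)v$, Duhamel's formula and $Pe^{tL}\phi=0$ yield
\begin{equation}\label{red}
v(t)=Pe^{tL}v(0)+\int_0^tPe^{(t-s)L}\dx Q(v(s))\,ds.
\end{equation}
By (H0), $Q:H^2\to H^2$ is $C^k$ near $0$, with $Q(0)=0$ and $dQ(0)=0$.
Taylor's formula gives $|N|\le C|v|^2$ and
$|N_x|\le C(|v||v_x|+|\phi||v|^2)$. Since $|v|_{L^\infty}\le|v_x|_{L^1}$, it
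follows that
\begin{equation}\label{Q}
|Q(v)|_{L^1}\le C|v|_{L^1}|v_x|_{L^1},\qquad
|\dx Q(v)|_{L^1}\le C|v_x|_{L^1}^2.
\end{equation}

\begin{lemma}\label{l:short}
If $|h_0|_{H^2}$ is small, then \eqref{cons} has a unique solution
$u=\bar u+h$ with $h\in C([0,2];H^2)\cap C^1([0,2];L^2)$ and $h(0)=h_0$. For
$0<t\le2$ and $0\le m\le4$,
\begin{gather*}
|h(t)|_{H^m}\le C|h_0|_{H^m},\qquad |h(1)|_{H^4}\le C|h_0|_{L^2},\\
|h(t)|_{L^1}+t^{1/2}|h_x(t)|_{L^1}\le C|h_0|_{L^1},
\end{gather*}
whenever the right sides are finite. If $h_0\in L^1$, then
$h\in C((0,2];W^{1,1})$ and $\int h\,dx$ is constant.
\end{lemma}

\begin{proof}
This is routine; details are in Appendix \ref{s:app}.
\end{proof}

\subsection{Translation-invariant center stable manifold}

We use the following case of the pseudo-stable manifold theorem
\cite[\S5]{HPS}; see also \cite{We}.

\begin{proposition}[\cite{HPS}]\label{p:hps}
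Let $B$ be a bounded operator on a Banach space $\cH=\cH_{cs}\oplus\cH_u$ that
preserves both closed summands. Suppose that its spectrum lies in
$|\lambda|\le1$ on $\cH_{cs}$ and in $|\lambda|>\varrho>1$ on $\cH_u$. Let
$\Psi:\cH\to\cH$ be $C^k$ with bounded derivatives, $\Psi(0)=0$ and
$d\Psi(0)=B$. If the Lipschitz constant of $\Psi-B$ is small enough, depending
on $B$, $\varrho$ and $k$, then
\[
\cN:=\{v:\ \sup\nolimits_{m\ge0}\varrho^{-m}|\Psi^m(v)|<\infty\}
\]
is the graph of a $C^k$ map $\cH_{cs}\to\cH_u$ that vanishes at $0$ together
with its derivative.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:cs}]
Finiteness of $p$ is in Lemma \ref{l:gap}. Let $\cH:=H^2\cap\phi^\perp$. In
\eqref{red}, replace $Q(v)$ by $\rho(|v|_{H^2}^2/\delta^2)Q(v)$, where
$\rho\in C_c^\infty(\R)$ equals $1$ on $[0,1]$. For small $\delta$ this map is
$C^k$, with bounded derivatives and Lipschitz constant $O(\delta)$. Since
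$|e^{tL}|_{H^1\to H^2}\le Ct^{-1/2}$ for $t\le1$, the truncated equation
defines a global semiflow $\Psi_t$ on $\cH$ \cite[Chapter 3]{He}. The map
$\Psi_1$ is $C^k$ with bounded derivatives, $d\Psi_1(0)=Pe^L$, and
$\Psi_1-Pe^L$ has Lipschitz constant $O(\delta)$.

The operator $Pe^L$ represents $e^L$ on the quotient by its fixed vector
$\phi\in\Sigma_{cs}$. So Proposition \ref{p:hps} applies to $\Psi_1$, with
$\cH_{cs}=P\Sigma_{cs}$ and $\cH_u=P\Sigma_u$. As $|\Psi_sv|\le C|v|$ for
$0\le s\le1$, the resulting graph $\cN$ consists of those $v$ with
$\sup_{t\ge0}\varrho^{-t}|\Psi_tv|<\infty$. Hence it contains all bounded
orbits, and $v\in\cN$ if and only if $\Psi_tv\in\cN$. Define
\[
\cM_{cs}:=\{u\in\cU_r:\ v[u]\in\cN\},
\]
with $r$ so small that solutions starting in $\cU_r$ satisfy
$|v(t)|_{H^2}\le\delta$ for $0\le t\le1$. Translation invariance, (ii) and
(iii) follow at once.

Smoothness needs a further argument, since translation does not act
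differentiably on $H^2$. We use the parameter trick of \cite{A}. Within
$\cU_r$, the set $\cM_{cs}$ is the preimage of $\cN$ under
$u_0\mapsto v[u(1)]$. Now $u(\cdot+b,1)$ is the value at time $1$ of the
solution of
\[
u_t+f(u)_x=u_{xx}+bu_x
\]
with data $u_0$, so it is $C^k$ in $(b,u_0)$ \cite[\S3.4]{He}. Taking
$b=\alpha[u(1)]$ shows that $u_0\mapsto v[u(1)]$ is $C^k$ near $\bar u$, with
derivative $Pe^L$ at $\bar u$. This derivative maps $\Sigma_u$ isomorphically
onto $\cH_u$ and $\Sigma_{cs}$ into $\cH_{cs}$. The map is therefore transverse
to $\cN$, and near $\bar u$ the preimage is a $C^k$ submanifold of codimension
$p$ tangent to $\Sigma_{cs}$. Decreasing $r$ and translating completes the
proof.
\end{proof}

\section{Conditional stability analysis}\label{s:cond}

We now assume (H2) and (D1)--(D3) as well. Decrease $\kappa$, if necessary, so
that the finitely many left generalized eigenfunctions defining $\tPi_u$ are
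$O(e^{-\kappa|x|})$. Then $\tPi_u$ and $\tPi_{cs}$ are bounded in the local
norm
\[
|w|_\loc:=\int e^{-\kappa|x|}(|w|+|w_x|)\,dx\le C|Ww|_{W^{1,1}}.
\]

\subsection{Estimates in complex time}\label{s:complex}

We follow the flow along rays $z=\sigma t$, where $t>0$ and
$\sigma=1+i\omega$. Put
\[
\mu:=\tfrac14\omega^2\max|a_j^\pm|^2.
\]
All constants below are independent of $\omega$.

By Lemma \ref{l:gap}, the restriction of $M$ to $\tPi_{cs}X$ is sectorial, with
spectrum in a half-plane $\Re\lambda\le-2\gamma<0$. Hence there is
$\omega_0\in(0,1]$ such that, for $|\omega|\le\omega_0$,
\[
|T(\sigma t)h|_X+t|MT(\sigma t)h|_X\le Ce^{-\gamma t}|h|_X.
\]
Interpolation between $L^1$ and $W^{2,1}$ gives
\begin{equation}\label{gapdecay}
|T(\sigma t)h|_\loc\le C(1+t^{-1/2})e^{-\gamma t}|h|_X.
\end{equation}

The constant-coefficient flows also decay locally, in an integrated sense,
because every characteristic speed is nonzero.

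\begin{lemma}\label{l:free}
For $|\omega|\le1$ and $g\in L^1$,
\[
|e^{\sigma tM_\pm}g|_{L^1}\le Ce^{\mu t}|g|_{L^1},\qquad
\int_0^\infty e^{-\mu t}|e^{\sigma tM_\pm}g|_\loc\,dt\le C|g|_{L^1}.
\]
\end{lemma}

\begin{proof}
In an eigenbasis of $A_\pm$, the operator $e^{zM_\pm}$ acts by convolution with
the kernels $K_a(x,z):=(4\pi z)^{-1/2}e^{-(x-az)^2/4z}$, $a=a_j^\pm$. For real
times,
\begin{equation}\label{masses}
\int_\R K_a(x,t)\,dx=1,\qquad
\int_0^\infty K_a(x,t)\,dt=\frac{\min(1,e^{ax})}{|a|}\le\frac1{|a|}.
\end{equation}
For $z=\sigma t$, set $\tau:=(1+\omega^2)t$, so that $\Re(1/z)=1/\tau$.
Completing the square,
\[
|K_a(x,z)|=(1+\omega^2)^{1/4}e^{a^2\omega^2t/4}K_a(x,\tau),
\]
which gives the first bound. Also $|\dx K_a|\le(|x-a\tau|/t+|a|)|K_a|$, so
\[
e^{-\mu t}\big(|K_a|+|\dx K_a|\big)(x,z)\le C(1+t^{-1/2})K_{a/2}(x,2\tau).
\]
For the second bound it thus suffices that
\[
\sup_y\int_0^\infty\!\!\int_\R
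e^{-\kappa|x|}(1+t^{-1/2})K_{a/2}(x-y,2\tau)\,dx\,dt\le C.
\]
This follows from \eqref{masses}, integrating first in $x$ where $t\le1$ and
first in $t$ where $t\ge1$.
\end{proof}

\begin{proposition}\label{p:complex}
For $|\omega|\le\omega_0$ and $t>0$,
$\ |T(\sigma t)|_{L^1\to L^1}\le Ce^{\mu t}$.
\end{proposition}

\begin{proof}
The operators
\[
V_\pm:=M\chi_\pm-\chi_\pm M_\pm,\qquad U_\pm:=\chi_\pm M-M_\pm\chi_\pm
\]
are of first order, with coefficients $O(e^{-3\kappa|x|})$. Therefore
\begin{equation}\label{UV}
|V_\pm h|_{X\cap L^1}+|U_\pm h|_{L^1}\le C|h|_\loc.
\end{equation}
Given $g\in L^1$, let $w(t):=T(\sigma t)g$ and $y_\pm(t):=e^{\sigma tM_\pm}g$.
The function $y:=\chi_+y_++\chi_-y_-$ satisfies $y(0)=g$ and
$y_t=\sigma My-\sigma\sum_\pm V_\pm y_\pm$. Writing Duhamel's formula for $y$
and applying $\tPi_{cs}$, we get
\[
w(t)=\tPi_{cs}y(t)+\sigma\sum_\pm\int_0^tT(\sigma(t-s))V_\pm y_\pm(s)\,ds.
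\]
The kernel in \eqref{gapdecay} is integrable in time. So \eqref{UV}, Young's
inequality and Lemma \ref{l:free} give
\begin{equation}\label{locdecay}
\int_0^\infty e^{-\mu t}|w(t)|_\loc\,dt
\le C\sum_\pm\int_0^\infty e^{-\mu t}|y_\pm(t)|_\loc\,dt\le C|g|_{L^1}.
\end{equation}
Next, $(\chi_\pm w)_t=\sigma M_\pm(\chi_\pm w)+\sigma U_\pm w$. Duhamel's
formula for this equation, with Lemma \ref{l:free}, \eqref{UV} and
\eqref{locdecay}, gives
\[
|\chi_\pm w(t)|_{L^1}\le Ce^{\mu t}|g|_{L^1}
+C\int_0^te^{\mu(t-s)}|w(s)|_\loc\,ds\le Ce^{\mu t}|g|_{L^1}.\qedhere
\]
\end{proof}

\begin{corollary}\label{c:cauchy}
For $t\ge1$, $\ |T(t)|_{L^1\to L^1}\le C$ and
$|MT(t)|_{L^1\to L^1}\le Ct^{-1/2}$.
\end{corollary}

\begin{proof}
On the disc $|z-t|\le\frac12\omega_0\sqrt t$ we have $\Re z\ge t/2$, hence
$|\Im z|\le\omega_0\Re z$ and $(\Im z)^2/\Re z\le1$. By Proposition
\ref{p:complex}, the analytic function $T(z)$ is bounded there, uniformly in
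$t$. Apply Cauchy's inequality to $T'(t)=MT(t)$.
\end{proof}

\subsection{Linear estimates}\label{s:lin}

To return from the flux to the perturbation, we invert $D$ modulo $\phi$.

\begin{lemma}\label{l:ode}
For $h\in W^{3,1}$,
\begin{equation}\label{recover}
|Ph|_{L^1}\le C|Dh|_{L^1},\qquad |\dx Ph|_{L^1}\le C|MDh|_{L^1}.
\end{equation}
\end{lemma}

\begin{proof}
We first show that, for $q=1,\infty$ and $h\in W^{1,q}$,
\begin{equation}\label{ode}
|h|_{W^{1,q}}\le C\big(|Dh|_{L^q}+|\langle\phi,h\rangle|\big).
\end{equation}
By (H1), the operators $\dx-A_\pm:W^{1,q}\to L^q$ are invertible. Applying this
to $\chi_\pm h$ gives
\[
|h|_{W^{1,q}}\le C\big(|Dh|_{L^q}+|e^{-\kappa|x|}h|_{L^q}\big).
\]
Multiplication by $e^{-\kappa|x|}$ is compact from $W^{1,q}$ to $L^q$. If
\eqref{ode} failed along a sequence of unit vectors, a subsequence would
therefore converge in $W^{1,q}$ to a nonzero bounded solution of $Dh=0$
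orthogonal to $\phi$. This contradicts (S1).

Now let $v:=Ph$, so that $Dv=Dh$ and $Lv=Lh$. The first bound in
\eqref{recover} is \eqref{ode} for $v$ with $q=1$. Taking $q=\infty$ instead,
\[
|v|_{L^\infty}\le C|Dh|_{L^\infty}\le C|\dx Dh|_{L^1}=C|Lh|_{L^1}.
\]
Since $Dv_x=Lh+A'v$ and $\langle\phi,v_x\rangle=-\langle\phi',v\rangle$,
estimate \eqref{ode} for $v_x$ gives $|v_x|_{L^1}\le C|Lh|_{L^1}$.

Finally, write $Lh=PLh+c\phi$. As $Lh$ has integral zero,
$c(u_+-u_-)=-\int PLh\,dx$, and $u_+\ne u_-$ by (D3). Thus
\[
|Lh|_{L^1}\le C|PLh|_{L^1}\le C|DLh|_{L^1}=C|MDh|_{L^1}.\qedhere
\]
\end{proof}

Define $S(t):=Pe^{tL}\Pi_{cs}$. Since $S(t)\phi=0$, we have $S(t)P=S(t)$ and
hence $S(t+s)=S(t)S(s)$. This semigroup obeys the $L^1$ bounds of the heat
equation.

\begin{proposition}\label{p:lin}
For $i,j\in\{0,1\}$, $g\in W^{j,1}$ and $t>0$,
\[
|\dx^iS(t)\dx^jg|_{L^1}\le Ct^{-(i+j)/2}|g|_{L^1}.
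\]
\end{proposition}

\begin{proof}
Suppose first that $i+j\le1$. For $t\le2$ the bounds follow from (S2) and
$S(t)\dx=P\dx T(t)$. For $t\ge2$, put $g_1:=De^Lg$, so that
$|g_1|_{L^1}\le C|g|_{L^1}$. By \eqref{recover} and \eqref{int},
\begin{align*}
|S(t)g|_{L^1}&\le C|T(t-1)g_1|_{L^1},\\
|\dx S(t)g|_{L^1}&\le C|MT(t-1)g_1|_{L^1},\\
|S(t)\dx g|_{L^1}&\le C|MT(t)g|_{L^1},
\end{align*}
and Corollary \ref{c:cauchy} applies. For $i=j=1$, use $S(t)=S(t/2)S(t/2)$.
\end{proof}

\subsection{Proof of nonlinear stability}

\begin{proof}[Proof of Theorem \ref{t:main}]
A solution can be continued as long as it remains in $\cU_r$, so the last
assertion follows from Theorem \ref{t:cs}(iii).

For the stability assertion we may decrease $r$, so that the reduced equations
and Lemma \ref{l:short} apply throughout $\cU_r$. Let $u_0\in\cM_{cs}$ with
$E_0>0$ small, and let $t_*\le\infty$ be the exit time from $\cU_r$. For
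$t<t_*$ define
\[
\zeta(t):=\sup_{0<s\le t}\big(|v(s)|_{L^1}+s^{1/2}|v_x(s)|_{L^1}\big).
\]
By Lemma \ref{l:short} and \eqref{mod}, $t_*>2$, $\zeta(2)\le CE_0$, and
$\zeta$ is finite and continuous on $[2,t_*)$.

The same two results, applied to the solution with data $\bar u+v(t-1)$, give
\begin{equation}\label{H4}
|v(t)|_{H^4}\le C|v(t-1)|_{L^2}\le C\zeta(t)\,t^{-1/4},\qquad 2\le t<t_*,
\end{equation}
where we used $|v|_{L^2}^2\le|v|_{L^1}|v_x|_{L^1}$. For $t\le2$ they give
$|v(t)|_{H^2}\le CE_0$.

By local invariance and translation invariance, $\bar u+v(t)\in\cM_{cs}$. This
manifold is $C^2$ and tangent to $\Sigma_{cs}$ at $\bar u$, and $\Sigma_u$ is a
finite-dimensional subspace of $W^{1,1}$. Therefore
\begin{equation}\label{slave}
|P\Pi_uv(t)|_{W^{1,1}}\le C|v(t)|_{H^2}^2
\le C(E_0+\zeta(t)^2)(1+t)^{-1/2}.
\end{equation}
Applying $P\Pi_{cs}$ to \eqref{red}, and using $v=Pv$ and
$P\Pi_{cs}P=P\Pi_{cs}$, we find
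\[
v(t)=P\Pi_uv(t)+S(t)v(0)+\int_0^tS(t-s)\dx Q(v(s))\,ds.
\]
Write $\zeta=\zeta(t)$. By \eqref{Q}, for $0<s\le t$,
\[
|Q(v(s))|_{L^1}\le C\zeta^2s^{-1/2},\qquad
|\dx Q(v(s))|_{L^1}\le C\zeta^2s^{-1}.
\]
Proposition \ref{p:lin} and \eqref{slave} now yield
\begin{align*}
|v(t)|_{L^1}&\le C(E_0+\zeta^2)+C\zeta^2\int_0^t(t-s)^{-1/2}s^{-1/2}\,ds,\\
|v_x(t)|_{L^1}&\le C(E_0+\zeta^2)t^{-1/2}
 +C\zeta^2\int_0^{t/2}(t-s)^{-1}s^{-1/2}\,ds\\
&\qquad+C\zeta^2\int_{t/2}^t(t-s)^{-1/2}s^{-1}\,ds.
\end{align*}
The first integral equals $\pi$, and the other two are constant multiples of
$t^{-1/2}$. Thus, for some $C_1$,
\[
\zeta(2)\le C_1E_0,\qquad \zeta(t)\le C_1(E_0+\zeta(t)^2)\quad(t<t_*).
\]
If $4C_1^2E_0<1$, then $\zeta$ cannot take the value $2C_1E_0$, so by
continuity it stays below it. By \eqref{H4}, $|v(t)|_{H^2}\le CE_0<r/2$ for all
$t<t_*$, and so $t_*=\infty$.

It remains to read off \eqref{bounds}, noting that
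$u(\cdot,t)-\bar u(\cdot-\alpha(t))$ is a translate of $v(t)$. We have
$|v|_{L^1}\le CE_0$ and
\[
|v|_{L^\infty}\le C\min(|v|_{H^2},|v_x|_{L^1})\le C(1+t)^{-1/2}E_0.
\]
Interpolation gives the first line, and \eqref{beta} gives the third. The
second is \eqref{H4} for $t\ge2$, and follows from Lemma \ref{l:short} and
\eqref{mod} for $t\le2$. Finally, conservation of mass gives
\[
\alpha(t)(u_+-u_-)=\int v(x,t)\,dx-\int(u_0-\bar u)\,dx,
\]
whence $|\alpha(t)|\le CE_0$.
\end{proof}

\appendix
\section{Proof of the short-time bounds}\label{s:app}

\begin{proof}[Proof of Lemma \ref{l:short}]
The equation for $h$ is $h_t=h_{xx}-F(h)_x$, where
\[
F(h):=f(\bar u+h)-f(\bar u)=bh,\qquad b:=\int_0^1df(\bar u+\theta h)\,d\theta.
\]
Its integral form is
\begin{equation}\label{mild}
h(t)=e^{t\dx^2}h_0-\int_0^t\dx e^{(t-s)\dx^2}F(h(s))\,ds,
\end{equation}
and $\dx e^{t\dx^2}$ has norm at most $Ct^{-1/2}$ on every $W^{m,q}$. Since $F$
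is locally Lipschitz on $H^2$ and $F(0)=0$, Picard iteration gives a unique
solution on $[0,2]$ for small data, with $|h(t)|_{H^2}\le C|h_0|_{H^2}\le1$. In
particular $b$ and $b_x$ are bounded.

Now regard \eqref{mild} as a linear equation with the known coefficient $b$. If
$h_0\in L^1$, its Picard iterates converge both in $C([0,2];L^2)$ and in the
norm $\sup_t(|h|_{L^1}+t^{1/2}|h_x|_{L^1})$. This gives the $L^1$ bounds and
the continuity in $W^{1,1}$. Integrating \eqref{mild} in $x$ gives conservation
of mass.

For $0\le m\le3$, the chain rule, $f\in C^4$ and $|h|_{H^2}\le1$ give
$|F(h)|_{H^m}\le C|h|_{H^m}$. The energy estimate for the heat equation then
reads
\begin{equation}\label{energy}
\frac d{dt}|h|_{H^m}^2+|h|_{H^{m+1}}^2\le C|h|_{H^m}^2,
\end{equation}
which proves the $H^m$ bound for $m\le3$. For $m=4$, put
$y:=h_t=h_{xx}-F(h)_x$, so that $|h|_{H^4}$ is comparable to
$|h|_{H^3}+|y|_{H^2}$. We have $y_t=y_{xx}-(df(u)y)_x$, and $df(u)$ is a
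bounded multiplier on $H^2$. Hence $|y(t)|_{H^2}\le C|y(0)|_{H^2}$, which
proves the $H^4$ bound.

Lastly, integrating \eqref{energy} over $(s,s+\frac14)$ produces a time $s'$ in
that interval with $|h(s')|_{H^{m+1}}\le C|h(s)|_{H^m}$. Doing this
successively for $m=0,1,2,3$, we reach a time $s<1$ with
$|h(s)|_{H^4}\le C|h_0|_{L^2}$. The $H^4$ bound carries this forward to $t=1$.
\end{proof}

\end{document}
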